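\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\sh}{{\textstyle\frac12}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\hole}{\overline{\rho}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}

\begin{document}

\title{Cauchy determinant and random partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This note gives a short proof of Okounkov's determinantal formula
\cite{O} for the correlation functions of the Schur measure. The total
mass of that measure is computed by the Cauchy determinant. We show that
the same determinant, with a few more rows and columns, computes the
correlations as well.

\subsection{Schur measure}

The Schur measure $\fM$ weights a partition $\la$ by the product of
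Schur functions $s_\la(x)\,s_\la(y)$. Call the points of
$\fS(\la)=\{\la_i-i+\frac12\}_{i\ge1}$ particles, and the other points
of $\Z+\frac12$ holes. The main result of \cite{O}, Theorems 1 and 2
there, says that for every finite set $X\subset\Z+\frac12$
\begin{equation}\label{main}
\fM\big(\{\la : X\subset\fS(\la)\}\big)=\det\big[K(a,b)\big]_{a,b\in X}\,,
\end{equation}
where the kernel $K$ has an explicit generating function. We prove this,
with the same kernel and for arbitrary parameters, in Theorem \ref{t1}.
The further results of \cite{O}, on the Toda hierarchy and on the
uniform measure, are not treated here.

\subsection{Plan of the proof}

Adjoin $n$ new variables to each of $x$ and $y$. The probability that
$n$ given sites are holes is then a single Taylor coefficient, in the
new variables, of the enlarged Cauchy determinant divided by the
original one. By Cauchy's product formula this ratio is an $n\times n$
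determinant whose entries are generating functions of $1-K$.
Inclusion-exclusion turns holes into particles and $1-K$ into $K$.

The determinant and the explicit kernel thus come out of one
computation, carried out in Sections \ref{s222}--\ref{s224}. It needs no
Fock space, no general theorem on determinantal processes, no inverse
matrix, and no contour integral. The two classical formulas that it does
need are proved in the Appendix.

\subsection{Connections with earlier work}

\subsubsection{Other proofs}

The proof in \cite{O} uses vertex operators on the infinite wedge space
and Wick's theorem; see \cite{GJZ} for a recent use of this method.

The closest proof to ours is Johansson's \cite{J}, in the form presented
in \cite[Section 5]{BG}. It also starts from finitely many variables and
the Cauchy determinant. It then invokes the general theorem on
biorthogonal ensembles \cite{B,TW}, which expresses the kernel through
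the inverse of a Gram matrix, computes this inverse, and identifies the
resulting double sum with $K$ by residues. None of these three steps
occurs below.

The proofs of Rains \cite{R} and of Borodin and Rains \cite{BR} also
invert a Gram matrix. Borodin and Novikov \cite{BN} use the Giambelli
formula and invert an infinite matrix. Aggarwal \cite{A}, following a
suggestion in \cite[Remark 2.2.15]{BC}, extracts the correlation
functions from contour integrals for Macdonald difference operators.

\subsubsection{Borrowed ideas}

Obtaining averages by comparing two Cauchy identities that differ by a
few variables is a device of Borodin and Petrov \cite{BP}. In
\cite{BR}, variables are deleted from the Cauchy identity in order to
invert the Gram matrix. The determinant in \cite{A} arises, as ours
does, from a Cauchy determinant in auxiliary variables. The passage from
holes to particles is the complementation principle of
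\cite[Section A.3]{BOO}; see also \cite[Proposition 1.2]{BR}. The
contribution of this note is the observation that Proposition \ref{p1}
leads directly from the Cauchy determinant to \eqref{main}.

\section{Correlation functions from the Cauchy determinant}

\subsection{The Schur measure}

\subsubsection{Definition}

The Schur functions $s_\la(x)$ and $s_\la(y)$ are polynomials, with
rational coefficients, in
$$
t_k=\frac1k\sum_i x_i^k \quad\text{and}\quad
t'_k=\frac1k\sum_i y_i^k\,,\qquad k=1,2,\dots\,,
$$
respectively \cite[Chapter I]{M}. Put
\begin{equation}\label{def}
\fM(\la)=\frac{s_\la(x)\,s_\la(y)}{Z}\,,\qquad
Z=\sum_\la s_\la(x)\,s_\la(y)=\exp\sum_{k\ge1}k\,t_k\,t'_k\,.
\end{equation}
As in \cite{O}, the setting is algebraic. We work with formal power
series in $t$ and $t'$, graded by $\deg t_k=\deg t'_k=k$. Numerical
values are substituted in Section \ref{s231}.

\subsubsection{Finitely many variables}\label{s212}

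Terms of degree $d$ involve only $t_k$ and $t'_k$ with $k\le d$, and
these remain algebraically independent for $x=(x_1,\dots,x_N)$ and
$y=(y_1,\dots,y_N)$ when $N\ge d$. It is therefore enough to check an
identity in $N$ variables for all large $N$.

For $u=(u_1,\dots,u_p)$, $v=(v_1,\dots,v_p)$, and
$L=\{l_1>\dots>l_p\}\subset\Z_{\ge0}$, set
$$
D_L(u)=\det\big[u_i^{l_j}\big]\,,\qquad
\Delta(u)=\prod_{i<j}(u_i-u_j)\,.
$$
The Cauchy determinant can be written as a sum and as a product (see the
Appendix):
\begin{equation}\label{cauchy}
C(u;v):=\det\left[\frac1{1-u_iv_j}\right]
=\sum_{|L|=p}D_L(u)\,D_L(v)
=\frac{\Delta(u)\,\Delta(v)}{\prod_{i,j}(1-u_iv_j)}\,.
\end{equation}

In $N$ variables, $s_\la$ vanishes unless $\la$ has at most $N$ parts.
Such partitions correspond bijectively to the $N$-element sets
$L=\{\la_i+N-i\}_{i\le N}\subset\Z_{\ge0}$, and $s_\la=D_L/\Delta$ by
definition. Hence
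\begin{equation}\label{weight}
C(x;y)\,\fM(\la)=D_L(x)\,D_L(y)\,.
\end{equation}
A site $a>-N$ belongs to $\fS(\la)$ if and only if $a+N-\frac12\in L$.

\subsection{The determinantal formula}

\subsubsection{Correlation functions and the kernel}

For a finite set $X\subset\Z+\sh$, let
$$
\rho(X)=\sum_{\fS(\la)\supset X}\fM(\la)\,,\qquad
\hole(X)=\sum_{\fS(\la)\cap X=\emptyset}\fM(\la)
$$
be the correlation functions of particles and of holes. Let
\begin{equation}\label{J}
J(z)=\exp\sum_{k\ge1}\big(t_k\,z^k-t'_k\,z^{-k}\big)
=\prod_i\frac{1-y_i/z}{1-x_i\,z}\,,
\end{equation}
and write $J(z)=\sum_{r\in\Z}J_r\,z^r$ and
$1/J(z)=\sum_{r\in\Z}J'_r\,z^{-r}$. For $a,b\in\Z+\sh$, define
\begin{equation}\label{K}
K(a,b)=\sum_{k=\frac12,\frac32,\dots}J_{a+k}\,J'_{b+k}\,.
\end{equation}
The sum makes sense because $J_r$ and $J'_r$ have no terms of degree
less than $|r|$. Taken over all $k\in\Z+\sh$, it would be the
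coefficient of $z^{a-b}$ in $J(z)/J(z)=1$. Therefore
\begin{equation}\label{1-K}
\delta_{ab}-K(a,b)=\sum_{k=\frac12,\frac32,\dots}J_{a-k}\,J'_{b-k}\,.
\end{equation}

\subsubsection{Hole probabilities as Taylor coefficients}\label{s222}

Fix $X=\{a_1,\dots,a_n\}$ and take $N$ so large that the integers
$m_i=a_i+N-\frac12$ are nonnegative. Put $M=\{m_1,\dots,m_n\}$.
Introduce new variables $z=(z_1,\dots,z_n)$ and $w=(w_1,\dots,w_n)$, and
write $z^m=\prod z_i^{m_i}$ and $w^m=\prod w_i^{m_i}$. Consider the
Cauchy determinant of size $n+N$,
$$
C(w,x;\,z,y)=\sum_{|P|=n+N}D_P(w,x)\,D_P(z,y)\,.
$$

To produce the monomial $w^m$ in $D_P(w,x)$, the row of $w_i$ must be
matched with the column of exponent $m_i$ for every $i$. So the
coefficient of $w^m$ is $\pm D_{P\setminus M}(x)$ if $M\subset P$, and
is zero otherwise. The same holds for the coefficient of $z^m$ in
$D_P(z,y)$, with the same sign. The signs cancel in the product, and
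$L=P\setminus M$ runs over the $N$-element sets disjoint from $M$.
By \eqref{weight}, this proves

\begin{Proposition}\label{p1}
The coefficient of $z^m w^m$ in $C(w,x;\,z,y)$ is
$$
\sum_{L\cap M=\emptyset}D_L(x)\,D_L(y)=C(x;y)\,\hole(X)\,.
$$
\end{Proposition}

\subsubsection{The same coefficient from the product formula}\label{s223}

Now use the product in \eqref{cauchy}. Its factors that contain only old
variables make up $C(x;y)$, and those that contain only new variables
make up $C(w;z)$. The mixed factors make up $\prod_i f(z_i)\,g(w_i)$,
where, by \eqref{J},
$$
f(\zeta)=\prod_{k=1}^N\frac{\zeta-y_k}{1-x_k\zeta}
=\sum_r J_r\,\zeta^{N+r}\,,\qquad
g(\zeta)=\prod_{k=1}^N\frac{\zeta-x_k}{1-y_k\zeta}
=\sum_r J'_r\,\zeta^{N+r}\,.
$$
Absorbing them into the rows and columns of $C(w;z)$ gives
\begin{equation}\label{key}
C(w,x;\,z,y)=C(x;y)\,
\det\left[\frac{f(z_i)\,g(w_j)}{1-z_iw_j}\right]_{i,j=1}^n .
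\end{equation}
In each term of this determinant, the $n$ factors depend on disjoint
pairs $(z_i,w_j)$. The coefficient of $z^m w^m$ may therefore be taken
entry by entry. The coefficient of $z_i^{m_i}w_j^{m_j}$ in the $(i,j)$
entry is
$$
\sum_{r\ge0}J_{m_i-N-r}\,J'_{m_j-N-r}=\delta_{ij}-K(a_i,a_j)\,,
$$
by \eqref{1-K} with $k=r+\frac12$. Compare with Proposition \ref{p1} and
cancel the nonzero series $C(x;y)$. The result holds for all large $N$,
so by Section \ref{s212} we have

\begin{Proposition}\label{p2}
For every finite $X\subset\Z+\sh$,
$$
\hole(X)=\det\big[\delta_{ab}-K(a,b)\big]_{a,b\in X}\,.
$$
\end{Proposition}

\subsubsection{From holes to particles}\label{s224}

\begin{Theorem}[\cite{O}]\label{t1}
For every finite $X\subset\Z+\sh$,
\begin{equation}\label{det}
\rho(X)=\det\big[K(a,b)\big]_{a,b\in X}\,.
\end{equation}
The kernel has the generating function
\begin{equation}\label{gen}
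\sum_{a,b\in\Z+\frac12}K(a,b)\,z^a w^{-b}
=\frac{\sqrt{zw}}{z-w}\,\frac{J(z)}{J(w)}\,,
\end{equation}
where the first factor is expanded in the region $|w|<|z|$.
\end{Theorem}

\noindent\emph{Proof.}
Inclusion-exclusion and Proposition \ref{p2} give
$$
\rho(X)=\sum_{Y\subset X}(-1)^{|Y|}\,\hole(Y)
=\sum_{Y\subset X}\det\big[K(a,b)-\delta_{ab}\big]_{a,b\in Y}\,.
$$
The sum of all principal minors of a matrix $A$ is $\det(1+A)$, which
proves \eqref{det}. The $k$-th term of \eqref{K} contributes
$(w/z)^k\,J(z)/J(w)$ to the left side of \eqref{gen}, and the sum of
$(w/z)^k$ over $k=\frac12,\frac32,\dots$ is $\sqrt{zw}/(z-w)$.
\hfill$\square$

\subsection{Remarks}

\subsubsection{Numerical parameters}\label{s231}

Formula \eqref{det} holds as an equality of numbers for all complex
$t,t'$ with
\begin{equation}\label{conv}
\sum_k k\,|t_k|^2<\infty\,,\qquad \sum_k k\,|t'_k|^2<\infty\,.
\end{equation}
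This includes the Poissonized Plancherel measure, the $z$-measures, and
every Schur measure with $t'=\bar t$ and $Z<\infty$.

Indeed, write $s_\la(t)$ for $s_\la$ as a polynomial in $t$. The identity
$$
\sum_{\fS(\la)\supset X}s_\la(t)\,s_\la(t')
=Z\,\det\big[K(a,b)\big]_{a,b\in X}
$$
holds in each degree, so only absolute convergence has to be checked.
Taking $t'=\bar t$ in \eqref{def} gives
\begin{equation}\label{l2}
\sum_\la|s_\la(t)|^2=\exp\sum_k k\,|t_k|^2<\infty\,.
\end{equation}
By the Cauchy--Schwarz inequality, the sum over $\la$ and the series for
$Z$ converge absolutely. In \eqref{K}, replace every monomial in $t,t'$
by its absolute value and let $k$ run over all of $\Z+\sh$. The result
is at most the coefficient of $z^{a-b}$ in
$\exp\sum_k\big(2|t_k|\,z^k+2|t'_k|\,z^{-k}\big)$. Since
$\exp\sum_k t_kz^k=\sum_{r\ge0}s_{(r)}(t)\,z^r$, this coefficient equals
$$
\sum_{\substack{r,r'\ge0\\ r-r'=a-b}}
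s_{(r)}(2|t|)\;s_{(r')}(2|t'|)\,.
$$
It is finite by Cauchy--Schwarz and \eqref{l2}, applied to the sequences
$2|t|$ and $2|t'|$.

\subsubsection{Contour integrals}

Suppose that the series in the exponent of \eqref{J} converges in an
open annulus containing the circle $|z|=c$. The substitution
$t_k\mapsto c^k t_k$, $t'_k\mapsto c^{-k}t'_k$ achieves \eqref{conv}.
It preserves $\fM$ and multiplies $K(a,b)$ by $c^{a-b}$, which does not
change principal minors. So \eqref{det} holds in this case too. The
series \eqref{gen} converges for $|w|<|z|$ in the annulus, and
integration over two such circles gives the familiar formula
$$
K(a,b)=\frac1{(2\pi i)^2}\oint\!\!\oint_{|w|<|z|}
\frac{J(z)}{J(w)}\,\frac{w^{b-1/2}}{z^{a+1/2}}\,\frac{dz\,dw}{z-w}\,.
$$

\appendix

\section{Cauchy determinant: the two formulas}

Both equalities in \eqref{cauchy} are classical; see
\cite[Section I.4]{M}. We recall the standard proofs.

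\subsubsection*{The sum}

Since $(1-u_iv_j)^{-1}=\sum_{l\ge0}u_i^l\,v_j^l$, the Cauchy matrix is
the product of the matrix $[u_i^l]$ and the transpose of $[v_j^l]$. The
Cauchy--Binet formula gives $C(u;v)=\sum_L D_L(u)\,D_L(v)$.

\subsubsection*{The product}

Clear the first column by subtracting multiples of the first row. The
pivot is $(1-u_1v_1)^{-1}$, and for $i,j\ge2$ the $(i,j)$ entry becomes
$$
\frac1{1-u_iv_j}-\frac{1-u_1v_1}{(1-u_iv_1)(1-u_1v_j)}
=\frac{u_1-u_i}{1-u_iv_1}\cdot\frac{v_1-v_j}{1-u_1v_j}\cdot
\frac1{1-u_iv_j}\,.
$$
Take the first factor out of row $i$ and the second out of column $j$.
A Cauchy determinant of size $p-1$ remains, and the product formula
follows by induction.

\end{document}
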